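\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fvm}{{\bm{\mu}}}
\newcommand{\fd}{\mathbf{d}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\FlDr}{\operatorname{FlDr}}
\newcommand{\tnn}{\textsl{tnn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\pagestyle{plain}

\title{Positivity for hollow tropical flags via partial sums}
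\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olarte characterized the positivity notions for valuated flag matroids of rank $(1,n-1)$ in terms of Pl\"ucker coordinates.
We give a short proof of his theorem.
It rests on a fact of linear algebra: a line and a hyperplane containing it, both with non-negative Pl\"ucker coordinates, form a totally non-negative flag exactly when the partial sums of their incidence relation weakly alternate in sign.
Over Puiseux series this fact gives the tropicalization of the totally non-negative flag variety, and over the reals it gives the Bruhat subdivisions.
We use no reduced words, no gammoids and no parametrization of Richardson cells.
We also recover Olarte's necessary conditions in arbitrary rank.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\fd=(d_1,\dots,d_r)$ with $0<d_1<\dots<d_r<n$.
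A point of the flag variety $\Fl(\fd,\KK^n)$ is a chain of subspaces of $\KK^n$ with these dimensions.
Its Pl\"ucker coordinates $p_B$ satisfy
\begin{equation}
\sum_{i\in T\setminus S}(-1)^{|S\cap[i]|+|T\cap[i]|}\,p_{Si}\,p_{T\setminus i}=0
\label{eq:incidence}
\end{equation}
whenever $|S|=d_k-1$ and $|T|=d_l+1$ with $k\le l$.
If $S\subseteq T$, the signs in \eqref{eq:incidence} alternate.

A real flag is \emph{Pl\"ucker non-negative} if all $p_B$ can be taken non-negative.
It is \emph{totally non-negative}, or $\tnn$, if it extends to a complete flag with this property.
The second notion is equivalent to that of Lusztig \cite{Lus}; see \cite{BK,Bor}.
The two notions differ already in $\Fl(1,3;\RR^4)$ \cite{Che}, and they agree exactly when the ranks are consecutive \cite{BK}.

The tropical counterparts of flags are the valuated flag matroids, which form the flag Dressian $\FlDr(\fd,n)$ \cite{BEZ}.
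Each of them induces a subdivision of a flag matroid polytope.
Olarte \cite{Ola} compares five ways in which a valuated flag matroid $\fvm$ can be positive:
\begin{enumerate}[(a)]
\item $\fvm$ is \emph{totally non-negative}: it is the valuation of a $\tnn$ flag over Puiseux series.
\item $\fvm$ induces a \emph{Bruhat subdivision}: every cell is a Bruhat polytope.
\item $\fvm$ is a \emph{valuated flag positroid}: it is the valuation of a Pl\"ucker non-negative flag over Puiseux series.
\item $\fvm$ induces a \emph{flag positroid subdivision}: every cell is the polytope of a real Pl\"ucker non-negative flag.
\item $\fvm$ lies in the \emph{non-negative flag Dressian} $\FlDr^{\ge0}(\fd,n)$: in the tropicalization of each relation \eqref{eq:incidence}, the positive terms and the negative terms have the same minimum.
\end{enumerate}
These conditions coincide for Grassmannians \cite{AHLS,SW21}, for complete flags \cite{Bor,JLLO} and for all consecutive ranks \cite{BEW}.
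Olarte determined what happens for the rank $(1,n-1)$, $n\ge3$, which he calls \emph{hollow}.
Here the only non-trivial relation has the tropical terms
\[
\lambda_i:=\fvm(i)\odot\fvm([n]\setminus i),\qquad i\in[n],
\]
and we set $\lambda_0=\lambda_{n+1}=\infty$.
The purpose of this paper is to give a short proof of his result \cite[Theorem 1.2]{Ola}.

\begin{theorem}[Theorems \ref{thm:tnn}, \ref{thm:bru} and \ref{thm:pos}]
\label{thm:hollow}
Let $\fvm\in\FlDr(1,n-1;n)$.
\begin{enumerate}[1.]
\item Condition \textup{(a)} is equivalent to
\begin{equation}
\lambda_i\ge\lambda_{i-1}\oplus\lambda_{i+1}\quad\text{for all } i\in[n].
\label{eq:tnn}
\end{equation}
\item Condition \textup{(b)} is equivalent to
\begin{equation}
\lambda_i=\lambda_{i-1}\oplus\lambda_{i+1}\quad\text{for all $i\in[n]$ with }\lambda_i=\lambda_1\oplus\dots\oplus\lambda_n.
\label{eq:bru}
\end{equation}
\item Each of \textup{(c)}, \textup{(d)} and \textup{(e)} is equivalent to
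\begin{equation}
\bigoplus_{i\text{ odd}}\lambda_i=\bigoplus_{i\text{ even}}\lambda_i.
\label{eq:pos}
\end{equation}
\end{enumerate}
\end{theorem}

The proof in \cite{Ola}, which is the only earlier one we know, begins by classifying the hollow Bruhat polytopes through a case analysis of reduced words.
It then uses this classification to rewrite the Marsh--Rietsch parametrization \cite{MR}, in the graphical form of \cite{Bor}, as a valuated flag gammoid, and computes its linkings.
Part 3 is proved with an explicit matrix.

We begin instead with the flags themselves.
A line and a hyperplane with non-negative Pl\"ucker coordinates $x_i=p_i$ and $y_i=p_{[n]\setminus i}$ form a $\tnn$ flag if and only if
\begin{equation}
x_iy_i=s_{i-1}+s_i\quad(i\in[n])\qquad\text{for some $s_0,\dots,s_n\ge0$ with $s_0=s_n=0$.}
\label{eq:sums}
\end{equation}
Each direction is a short induction.
Condition \eqref{eq:sums} involves no subtraction, and its tropicalization is \eqref{eq:tnn}.
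This gives part 1, and part 2 follows by applying part 1 to each cell of the subdivision.
Part 3 only requires rescaling the even coordinates of $y$.
Apart from standard facts on flags and matroids, we quote one result, and only for part 2: Bruhat polytopes are the polytopes of real $\tnn$ flags \cite{KW,TW}.
That result holds in every rank and is also an input to \cite{Ola}.

Up to sign, the $s_i$ are the partial sums of \eqref{eq:incidence}, and inequalities for such sums have a long history.
Gantmacher and Krein \cite{GK} proved them for the Laplace expansion of a totally non-negative matrix.
Fallat and Vishwakarma \cite{FV} extended them, and Soskin and Vishwakarma \cite{SV} treated the Pl\"ucker relations of weakly separated pairs using Temperley--Lieb immanants.
Our Lemma \ref{lem:sums} is a flag version of these inequalities, which we prove directly from the three-term relations.
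Tests for strict total positivity of partial flags that use functions beyond the Pl\"ucker coordinates were conjectured by Geiss, Leclerc and Schr\"oer \cite{GLS} and established by Chevalier \cite{Che}.
The criterion \eqref{eq:sums} is of this kind, and it also covers the boundary.

The same arguments give the necessary conditions of \cite[Theorem 1.4]{Ola}.
A \emph{Pl\"ucker pair} is a pair $(S,T)$ as in \eqref{eq:incidence} with $S\subseteq T$.
If $T\setminus S=\{i_1<\dots<i_m\}$, its \emph{lambda-values} are $\lambda_j^{S,T}:=\fvm(Si_j)\odot\fvm(T\setminus i_j)$.

\begin{theorem}
\label{thm:arb}
Let $\fvm\in\FlDr(\fd,n)$, where $\fd$ is arbitrary.
\begin{enumerate}[1.]
\item If \textup{(a)} holds, the lambda-values of each Pl\"ucker pair satisfy \eqref{eq:tnn}, with $m$ in place of $n$.
\item If \textup{(b)} holds, they satisfy \eqref{eq:bru}, with $m$ in place of $n$.
\item Condition \textup{(d)} implies \textup{(e)}.
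\end{enumerate}
\end{theorem}

Sections \ref{sec:notation} and \ref{sec:background} fix notation and recall the background.
Section \ref{sec:cells} describes the cells of a hollow subdivision, and Section \ref{sec:flags} proves the criterion \eqref{eq:sums}.
Theorem \ref{thm:hollow} is deduced in Section \ref{sec:hollow}.
Section \ref{sec:arb}, which is not needed for the hollow case, proves Theorem \ref{thm:arb}.

\section{Notation}
\label{sec:notation}

\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and we abbreviate $S\cup\{i\}$ to $Si$ and $T\setminus\{i\}$ to $T\setminus i$.
\item On $\RR\cup\{\infty\}$ we write $\oplus$ for the minimum and $\odot$ for the sum.
\item $e_B\in\RR^n$ is the indicator vector of $B\subseteq[n]$.
\item For $y\in\KK^n$ we put $H(y):=\{z\in\KK^n\mid\sum_i(-1)^iy_iz_i=0\}$. If $y\ne0$, this is the hyperplane with Pl\"ucker coordinates $p_{[n]\setminus i}=y_i$.
\item For hollow $\fvm$ we write $\mu_i:=\fvm(i)$ and $\nu_i:=\fvm([n]\setminus i)$, so $\lambda_i=\mu_i+\nu_i$.
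\end{itemize}

\section{Background on valuated flag matroids}
\label{sec:background}

\subsection{Subdivisions}
We refer to \cite{BEZ,BGW} for the facts in this subsection.
A \emph{valuated flag matroid} $\fvm$ of rank $\fd$ assigns a value $\fvm(B)\in\RR\cup\{\infty\}$ to each $B\subseteq[n]$ of size $d_1,\dots,d_r$, with some finite value in each size.
In every relation \eqref{eq:incidence}, the minimum of the terms $\fvm(Si)\odot\fvm(T\setminus i)$ must be infinite or attained twice.
The restriction of $\fvm$ to sets of one size is a \emph{constituent}, and it is considered up to an additive constant.

We regard a \emph{flag matroid} as a valuated flag matroid with value $0$ on its bases and $\infty$ elsewhere.
Its polytope is the Minkowski sum of the matroid polytopes of its constituents, and it determines the flag matroid.
For $w\in\RR^n$, the \emph{initial flag matroid} $\fvm^w$ has as bases of size $d_k$ the sets of that size minimizing $\fvm(B)-w\cdot e_B$.
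The cells of the subdivision induced by $\fvm$ are the polytopes of the $\fvm^w$.

\subsection{Positivity}
Throughout, $\KK$ is one of two valued fields.
The first is the field $\C$ of generalized Puiseux series in $t$, with real exponents and with real or complex coefficients.
In it, $a\ge0$ means that $a$ is zero or has positive real leading coefficient, as in \cite{SW05,Ola}.
The second is $\RR$, with its usual order and the trivial valuation.
In both fields, sums, products and quotients of non-negative elements are non-negative, and
\begin{equation}
\val(a+b)=\val(a)\oplus\val(b)\qquad\text{for } a,b\ge0.
\label{eq:val}
\end{equation}
We put $t^\infty:=0$. Over $\RR$ we will only use the powers $t^0=1$ and $t^\infty=0$.

A subspace of $\KK^n$ is \emph{non-negative} if its Pl\"ucker coordinates can be scaled to be non-negative, and we always scale them so.
A flag is \emph{Pl\"ucker non-negative} if its members are non-negative, and $\tnn$ if it extends to a complete flag of non-negative subspaces.
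It \emph{realizes} $\fvm$ if $\val(p_B)=\fvm(B)$ for all $B$.
Thus (a) and (c) ask for realizations of $\fvm$ over $\C$, while (d) asks for realizations of all the $\fvm^w$ over $\RR$.

\subsection{Bruhat polytopes}
To $\pi\in\Sym_n$ attach the point $q(\pi):=\sum_k e_{\pi([d_k])}$.
Let $u\le v$ in the Bruhat order, where $v$ is the minimal element of its fibre under $q$.
The (twisted) \emph{Bruhat polytope} of this pair is $\conv\{q(\pi)\mid u\le\pi\le v\}$.
The same pairs index the cells in Rietsch's decomposition of the real $\tnn$ flag variety \cite{Rie}, and the flag matroid of any point of a cell has the corresponding Bruhat polytope.
This is \cite[Corollary 6.11]{KW} for complete flags and \cite[Theorem 7.1 and Section 7.2]{TW} in general; see also \cite[Section 2.2]{BEW}.
We use it in the following form.

\begin{theorem}[Kodama--Williams, Tsukerman--Williams]
\label{thm:TW}
The polytope of a flag matroid is a Bruhat polytope if and only if the flag matroid is realized by a real $\tnn$ flag.
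\end{theorem}

\begin{remark}
The untwisted convention uses the sets $\{i\mid\pi(i)>n-d_k\}$ in place of $\pi([d_k])$.
It gives the same polytopes \cite[Theorem 1.1]{Ola}, and we recall Olarte's argument.
These sets are the complements of the sets $\pi^{-1}([n-d_k])$, and inversion preserves the Bruhat order.
So the untwisted polytopes belong to the duals of the flag matroids of real $\tnn$ flags of rank $(n-d_r,\dots,n-d_1)$.
Orthogonal complement with respect to $\sum_i(-1)^iz_iz_i'$ replaces the index of each Pl\"ucker coordinate by its complement, and hence preserves $\tnn$ flags.
Therefore Theorem \ref{thm:TW} holds in both conventions.
\end{remark}

\section{The cells of a hollow subdivision}
\label{sec:cells}

For hollow $\fvm$, let $K(\fvm)$ be the set of $i\in[n]$ for which $\lambda_i$ is finite and minimal.
Condition \eqref{eq:bru} says that each element of $K(\fvm)$ is adjacent to another one.
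Condition \eqref{eq:pos} says that $K(\fvm)$ is empty or contains elements of both parities.
The next lemma extracts what we need from the description of hollow subdivisions in \cite[Section 5]{Ola}.

\begin{lemma}
\label{lem:cells}
For every $w\in\RR^n$, the set $K(\fvm^w)$ is empty or equal to $K(\fvm)$, and it equals $K(\fvm)$ for some $w$.
In particular, each of \eqref{eq:bru} and \eqref{eq:pos} holds for $\fvm$ if and only if it holds for all $\fvm^w$.
\end{lemma}

\begin{proof}
An index $i$ lies in $K(\fvm^w)$ exactly when it minimizes both $\mu_i-w_i$ and $\nu_i+w_i$.
These two functions of $i$ add up to $\lambda_i$.
So if they have a common minimizer, their common minimizers form the set $K(\fvm)$.

It remains to find a $w$ with a common minimizer when $h:=\min_i\lambda_i$ is finite.
As $\mu_i+\nu_i\ge h$, there are real numbers $w_i$ with $h-\nu_i\le w_i\le\mu_i$.
Then $\mu_i-w_i\ge0$ and $\nu_i+w_i\ge h$ for all $i$, and both are equalities for $i\in K(\fvm)$.
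\end{proof}

\section{Totally non-negative flags of hollow rank}
\label{sec:flags}

We now prove the criterion \eqref{eq:sums} over $\KK$.
Its necessity is the case $S=\emptyset$, $T=[n]$ of the following lemma.

\begin{lemma}
\label{lem:sums}
Let $p_B\ge0$ be the Pl\"ucker coordinates of a complete flag $(L_d)$, where $\dim L_d=d$.
Let $S\subset T\subseteq[n]$ and $T\setminus S=\{i_1<\dots<i_m\}$ with $m\ge2$.
Then there are $s_0,\dots,s_m\ge0$ with $s_0=s_m=0$ and
\[
p_{Si_j}\,p_{T\setminus i_j}=s_{j-1}+s_j\qquad\text{for all } j\in[m].
\]
\end{lemma}

\begin{proof}
Starting from $s_0=0$, the equations determine the $s_j$, and $s_m=0$ by \eqref{eq:incidence}.
Fix $T$ and $c\in[n]$, and put
\[
F(S):=\sum_{i\in T\setminus S,\ i\le c}(-1)^{|\{j\in T\setminus S\,\mid\, i<j\le c\}|}\,p_{Si}\,p_{T\setminus i}.
\]
For $c=i_j$ we have $F(S)=s_j$, so it suffices to show that $F(S)\ge0$.
We use induction on $m$.
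If $m=2$, then $F(S)$ is $0$ or $p_{Si_1}p_{Si_2}$.

Let $m\ge3$.
For all $a,b\in T\setminus S$ with $a\le c<b$ we have
\begin{equation}
p_{Sab}\,F(S)=p_{Sa}\,F(Sb)+p_{Sb}\,F(Sa).
\label{eq:rec}
\end{equation}
To see this, compare the coefficients of $p_{T\setminus i}$ for $i\le c$.
For $i=a$ they are visibly equal.
For the other $i$, their equality reads
\begin{align*}
p_{Sab}\,p_{Si}&=p_{Sa}\,p_{Sib}+p_{Sb}\,p_{Sai}&&\text{if } a<i,\\
p_{Sab}\,p_{Si}&=p_{Sa}\,p_{Sib}-p_{Sb}\,p_{Sai}&&\text{if } i<a,
\end{align*}
and this is the relation \eqref{eq:incidence} for the pair $(S,Sabi)$.
The right side of \eqref{eq:rec} is non-negative by induction.
So we only need to find such $a,b$ with $p_{Sab}\ne0$, and we may assume that $F(S)\ne0$.

Since the whole sum \eqref{eq:incidence} vanishes, it has a non-zero term $p_{Si}p_{T\setminus i}$ with $i\le c$ and another with $i>c$.
Let $M$ be the matroid of $L_{|S|+2}$.
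As $L_{|S|+1}\subset L_{|S|+2}\subseteq L_{|T|-1}$, a non-zero term shows that $Si$ is independent and $T$ is spanning in $M$.
Hence $(M|_T)/S$ has rank $2$ and has non-loops in both $[c]$ and its complement.
If each non-loop $a\le c$ were parallel to each non-loop $b>c$, the rank would be $1$.
So some such pair is a basis, which means that $p_{Sab}\ne0$.
\end{proof}

For sufficiency we merge the last two coordinates, a step reminiscent of Whitney's reduction of totally non-negative matrices \cite{Whi}.
Allowing $y=0$ lets the induction handle the boundary as well.

\begin{lemma}
\label{lem:extend}
Let $n\ge2$, and let $x,y\in\KK^n$ be non-negative vectors satisfying \eqref{eq:sums}, with $x\ne0$.
Then there is a complete flag $(L_d)$ of non-negative subspaces with $L_1=\KK x$ and $L_{n-1}\subseteq H(y)$.
\end{lemma}

\begin{proof}
The sum $\sum_i(-1)^ix_iy_i$ telescopes to $0$, so $x\in H(y)$.
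This settles $n=2$.
For $n\ge3$, put $(\alpha,\beta,\gamma):=(x_{n-1},x_n,1)$, unless $x_{n-1}=x_n=0$, in which case put $(\alpha,\beta,\gamma):=(1,0,0)$.
Consider the injective linear map
\[
\phi:\KK^{n-1}\to\KK^n,\qquad z\mapsto(z_1,\dots,z_{n-2},\alpha z_{n-1},\beta z_{n-1}).
\]
Each Pl\"ucker coordinate of $\phi(L)$ is one of $L$ multiplied by $0$, $1$, $\alpha$ or $\beta$.
So $\phi$ sends non-negative subspaces to non-negative subspaces.
We have $x=\phi(x')$ and $\phi^{-1}(H(y))=H(y')$, where
\[
x'=(x_1,\dots,x_{n-2},\gamma),\qquad y'=(y_1,\dots,y_{n-2},\alpha y_{n-1}-\beta y_n).
\]
Moreover,
\[
x'_{n-1}y'_{n-1}=x_{n-1}y_{n-1}-x_ny_n=s_{n-2}.
\]
Thus $y'_{n-1}$ equals $s_{n-2}$ if $\gamma=1$ and $y_{n-1}$ if $\gamma=0$, so it is non-negative.
The pair $(x',y')$ satisfies \eqref{eq:sums} with the sequence $s_0,\dots,s_{n-2},0$.
By induction there are non-negative subspaces $\KK x'=L_1'\subset\dots\subset L'_{n-2}\subseteq H(y')$.
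Take $L_d:=\phi(L_d')$ for $d\le n-2$.
Finally, take $L_{n-1}:=H(y)$ if $y\ne0$, and $L_{n-1}:=\phi(\KK^{n-1})$ if $y=0$.
\end{proof}

\section{The three positivity notions in hollow rank}
\label{sec:hollow}

The tropical form of \eqref{eq:sums} is the following observation of Olarte \cite[Lemma 8.1]{Ola}, whose proof we include.

\begin{lemma}
\label{lem:max}
A sequence $\lambda_1,\dots,\lambda_n\in\RR\cup\{\infty\}$ satisfies \eqref{eq:tnn} if and only if $\lambda_i=\sigma_{i-1}\oplus\sigma_i$ for some $\sigma_0,\dots,\sigma_n$ with $\sigma_0=\sigma_n=\infty$.
One can then take $\sigma_i=\max(\lambda_i,\lambda_{i+1})$.
\end{lemma}

\begin{proof}
If the $\sigma_i$ exist, then $\lambda_{i-1}\le\sigma_{i-1}$ and $\lambda_{i+1}\le\sigma_i$, which gives \eqref{eq:tnn}.
Conversely, the stated choice has $\sigma_{i-1}\oplus\sigma_i=\max(\lambda_i,\lambda_{i-1}\oplus\lambda_{i+1})$, and this is $\lambda_i$ by \eqref{eq:tnn}.
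\end{proof}

\begin{theorem}
\label{thm:tnn}
A hollow valuated flag matroid is realized by a $\tnn$ flag over $\C$ if and only if it satisfies \eqref{eq:tnn}.
The same holds for hollow flag matroids over $\RR$.
\end{theorem}

\begin{proof}
A $\tnn$ realization satisfies \eqref{eq:sums} by Lemma \ref{lem:sums}.
By \eqref{eq:val} we get $\lambda_i=\val(s_{i-1})\oplus\val(s_i)$, and Lemma \ref{lem:max} gives \eqref{eq:tnn}.

Conversely, assume \eqref{eq:tnn}, let $\sigma_i=\max(\lambda_i,\lambda_{i+1})$, and put
\[
s_i:=t^{\sigma_i},\qquad x_i:=t^{\mu_i},\qquad
y_i:=\begin{cases}(s_{i-1}+s_i)/x_i&\text{if } x_i\ne0,\\ t^{\nu_i}&\text{if } x_i=0.\end{cases}
\]
Since $\val(s_{i-1}+s_i)=\lambda_i$, we have $\val(y_i)=\nu_i$ for all $i$.
If $x_i=0$, then $\lambda_i=\infty$ and so $s_{i-1}=s_i=0$.
Hence \eqref{eq:sums} holds, and by Lemma \ref{lem:extend} the flag $\KK x\subset H(y)$ is a $\tnn$ realization.
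For a flag matroid, all the exponents are $0$ or $\infty$, so this flag is real.
\end{proof}

\begin{theorem}
\label{thm:bru}
For hollow $\fvm$, condition \textup{(b)} is equivalent to \eqref{eq:bru}.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:TW} and \ref{thm:tnn}, the polytope of $\fvm^w$ is a Bruhat polytope if and only if $\fvm^w$ satisfies \eqref{eq:tnn}.
For sequences in $\{0,\infty\}$, conditions \eqref{eq:tnn} and \eqref{eq:bru} are the same.
Now apply Lemma \ref{lem:cells}.
\end{proof}

\begin{theorem}
\label{thm:pos}
For hollow $\fvm$, each of \textup{(c)}, \textup{(d)} and \textup{(e)} is equivalent to \eqref{eq:pos}.
\end{theorem}

\begin{proof}
For (e) this is the definition.
For non-negative vectors $x,y$, put
\[
O:=\sum_{i\text{ odd}}x_iy_i,\qquad E:=\sum_{i\text{ even}}x_iy_i,
\]
so that $x\in H(y)$ means $O=E$.
If $\KK x\subset H(y)$ realizes $\fvm$, taking valuations gives \eqref{eq:pos}.
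Conversely, assume \eqref{eq:pos} and start with $x_i=t^{\mu_i}$ and $y_i=t^{\nu_i}$.
Then $\val(O)=\val(E)$.
Either $O=E=0$, or we can multiply the $y_i$ with even $i$ by $O/E$, which achieves $O=E$ and changes no valuation.
So (c) is equivalent to \eqref{eq:pos}.

Over $\RR$, the same argument shows that $\fvm^w$ has a Pl\"ucker non-negative realization if and only if it satisfies \eqref{eq:pos}.
By Lemma \ref{lem:cells}, condition (d) is equivalent to \eqref{eq:pos} as well.
\end{proof}

This completes the proof of Theorem \ref{thm:hollow}.

\begin{example}
We revisit \cite[Example 5.2]{Ola}, where $\nu=(0,0,0,0)$.
For $\mu=(2,1,0,0)$ our construction gives
\[
(s_1,s_2,s_3)=(t^2,t,1),\qquad x=(t^2,t,1,1),\qquad y=(1,1+t,1+t,1).
\]
Lemma \ref{lem:extend} inserts the plane $\{z_3=z_4,\ z_1-(1+t)z_2+tz_3=0\}$, whose Pl\"ucker coordinates are $p_{12}=t$, $p_{13}=p_{14}=1+t$, $p_{23}=p_{24}=1$ and $p_{34}=0$.
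For $\mu=(1,2,0,0)$ there is no $\tnn$ realization, because $s_2=x_2y_2-x_1y_1$ would have negative leading coefficient.
In both cases $K(\fvm)=\{3,4\}$, so the subdivision is a Bruhat subdivision.
\end{example}

\section{Flags of arbitrary rank}
\label{sec:arb}

Let $\fvm\in\FlDr(\fd,n)$ and let $(S,T)$ be any pair as in \eqref{eq:incidence}, not necessarily nested.
Write $K^{S,T}(\fvm)$ for the set of $i\in T\setminus S$ for which $\fvm(Si)\odot\fvm(T\setminus i)$ is finite and minimal.
We first extend the second half of Lemma \ref{lem:cells}.

\begin{lemma}
\label{lem:weights}
Suppose that $K^{S,T}(\fvm)\ne\emptyset$.
There are $w\ge w'$ in $\RR^n$, equal outside $S\setminus T$, such that $i\in T\setminus S$ lies in $K^{S,T}(\fvm)$ if and only if $Si$ is a basis of $\fvm^w$ and $T\setminus i$ is a basis of $\fvm^{w'}$.
\end{lemma}

\begin{proof}
Let $h$ be the minimum of the terms.
For $i\in T\setminus S$ choose a real $w_i$ with $h-\fvm(T\setminus i)\le w_i\le\fvm(Si)$.
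Put $w_i=N$ on $S$ and $w_i=-N$ outside $S\cup T$.
Obtain $w'$ from $w$ by changing the entries on $S\setminus T$ to $-N$.
For large $N$, the bases of $\fvm^w$ of size $|S|+1$ are the sets $Si$, $i\in T\setminus S$, that minimize $\fvm(Si)-w_i$.
Likewise, the bases of $\fvm^{w'}$ of size $|T|-1$ are the sets $T\setminus i$, $i\in T\setminus S$, that minimize $\fvm(T\setminus i)+w_i$.
These two quantities are at least $0$ and $h$ respectively, and both bounds are attained at $i$ exactly when $i\in K^{S,T}(\fvm)$.
\end{proof}

For Pl\"ucker pairs we have $w=w'$.
For the other pairs in (e) we need one more lemma, which plays the role of the chain of minors in \cite[Section 9]{Ola}.
Recall that the signs of the Pl\"ucker coordinates of a real subspace determine the set of sign vectors of its elements \cite[Section 3.5]{BLSWZ}.
So all non-negative real realizations of a positroid $M$ have the same set $V(M)$ of sign vectors.

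\begin{lemma}
\label{lem:lower}
Let $\theta$ be a valuated matroid whose initial matroids are positroids.
Let $w\ge w'$ be equal outside $R\subseteq[n]$.
Then every element of $V(\theta^w)$ that vanishes on $R$ lies in $V(\theta^{w'})$.
\end{lemma}

\begin{proof}
We may assume that $R=\{a\}$.
As $w_a$ decreases from $+\infty$ to $-\infty$, the initial matroid is either constant or takes three successive values $M_+$, $M$, $M_-$.
Here $M_+$ consists of the bases of $M$ containing $a$, and $M_-$ of those avoiding $a$.
Let $L$ be a non-negative real realization of $M$.
Put $L_+:=(L\cap\{z_a=0\})+\RR e_a$, and let $L_-$ be the coordinate projection of $L$ to $\{z_a=0\}$.
The Pl\"ucker coordinates of $L_\pm$ are those of $L$ on the bases of $M_\pm$, and zero elsewhere.
So $L_\pm$ is a non-negative realization of $M_\pm$, and the claim follows from
\[
L_+\cap\{z_a=0\}=L\cap\{z_a=0\}\subseteq L_-.\qedhere
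\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arb}]
Part 1 follows from Lemma \ref{lem:sums}, equation \eqref{eq:val} and Lemma \ref{lem:max}, over $\RR$ as well as over $\C$.
For the other parts, fix $(S,T)$ and put $K:=K^{S,T}(\fvm)$.
If $K$ is empty, all terms are infinite and there is nothing to prove.
Otherwise let $w,w'$ be given by Lemma \ref{lem:weights}.

In part 2 we have $S\subseteq T$, so $w=w'$ and $K^{S,T}(\fvm^w)=K$.
By Theorem \ref{thm:TW}, the flag matroid $\fvm^w$ has a real $\tnn$ realization, so its lambda-values satisfy \eqref{eq:tnn} by part 1.
This says that each element of $K$ is adjacent, in the ordered set $T\setminus S$, to another element of $K$.
That is condition \eqref{eq:bru} for $\fvm$.

In part 3, take a real Pl\"ucker non-negative realization of $\fvm^w$, with coordinates $p_B$.
Define $z$ by $z_i=(-1)^{|S\cap[i]|}p_{Si}$ for $i\notin S$ and $z_i=0$ for $i\in S$.
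This vector lies in the member of the flag of dimension $|S|+1$, and hence in the one of dimension $|T|-1$.
Apply Lemma \ref{lem:lower} to the constituent $\theta$ of $\fvm$ of rank $|T|-1$, with $R=S\setminus T$.
It shows that a non-negative realization of $\theta^{w'}$, with coordinates $p'_B$, contains a vector $z'$ with the same signs as $z$.
Like every vector of that subspace, $z'$ satisfies
\[
\sum_{i\in T}(-1)^{|T\cap[i]|}\,p'_{T\setminus i}\,z'_i=0.
\]
By Lemma \ref{lem:weights}, the non-zero terms of this sum are exactly those with $i\in K$, and they have the signs of \eqref{eq:incidence}.
So both signs occur on $K$, which is (e).
\end{proof}

We do not address the converses to Theorem \ref{thm:arb} conjectured in \cite{Ola}.
Our proof suggests a related question about the flags themselves.

\begin{question}
For which ranks $\fd$ is a Pl\"ucker non-negative flag $\tnn$ as soon as the conclusion of Lemma \ref{lem:sums} holds for all of its Pl\"ucker pairs?
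\end{question}

\end{document}
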